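# One zeta integral suffices: the strong test vector problem over all local fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Rankin–Selberg $L$-factor of any two irreducible generic representations of $\mathrm{GL}_n(F)$ and $\mathrm{GL}_m(F)$, over any local field $F$, equals a single local zeta integral. For $m=n$ this settles the Strong Test Vector Problem of Humphries and Jo. We prove the same for all archimedean Asai and exterior square factors, and for the non-archimedean ones outside an explicit exceptional set.

## 1. Introduction

Let $F$ be a local field and $\psi$ a nontrivial additive character. Put $G_n=\mathrm{GL}_n(F)$ and $G_n^0=\{g:|\det g|=1\}$. Let $N_n$ be the upper unitriangular subgroup and $e_n=(0,\dots,0,1)$.

Let $\pi,\pi'$ be irreducible generic representations of $G_n,G_m$, with $m\le n$. For archimedean $F$ they are Casselman–Wallach representations. Write $\mathcal W=\mathcal W(\pi,\psi)$ and $\mathcal W'=\mathcal W(\pi',\psi^{-1})$ for their Whittaker models, and $\mathcal S=\mathcal S(F^n)$ for the Schwartz space. The Rankin–Selberg integrals are

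$$\Psi(s,W,W',\Phi)=\int_{N_n\backslash G_n}W(g)W'(g)\Phi(e_ng)|\det g|^s\,dg\qquad(m=n),$$

$$\Psi(s,W,W')=\int_{N_m\backslash G_m}W\begin{pmatrix}g&\\&1_{n-m}\end{pmatrix}W'(g)|\det g|^{s-\frac{n-m}2}\,dg\qquad(m<n).$$

The factor $L(s,\pi\times\pi')$ is known to be a sum of such integrals [JPSS, J1]. The *Strong Test Vector Problem* [HJ, §1.1] asks whether one integral suffices when $m=n$. The same issue for $m<n$ is raised in [BKL].

### Previous results

For non-archimedean $F$, one integral was known to suffice in the following cases:

- the $L$-factor is $1$ [JPSS];
- one representation is unramified [Ki, Ma, BKL], or more generally the factor equals the "naive" factor built from the two standard $L$-factors [BKL, Jo];
- $n=m=2$, for most pairs [Ki];
- both representations are cuspidal [KM1];
- $m<n$, for certain Iwahori-spherical pairs [Ka].

For discrete series there is a result in an enlarged Whittaker space [KM2]. Groutides [Gr] rewrote the cuspidal test vectors of [KM1] in terms of newforms, in the depth-zero and minimax integral-depth cases.

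For archimedean $F$ and $m=n$, the known cases are $n=2$ (see [HJ, §1.1]), one unramified representation [Hu], and certain principal series [IM]. For general $m<n$, Jacquet [J1] obtains the factor from an element of the completed tensor product.

### New results

**Theorem 1.** Let $F$ be any local field and $m=n$. There are $W\in\mathcal W$, $W'\in\mathcal W'$ and $\Phi\in\mathcal S$ such that
$$\Psi(s,W,W',\Phi)=L(s,\pi\times\pi').$$

**Theorem 2.** Let $F$ be any local field, $m<n$ and $W'\in\mathcal W'$. There is $W\in\mathcal W$ with $\Psi(s,W,W')=L(s,\pi\times\pi')$ if and only if $W'$ is not identically zero on $G_m^0$.

Thus $W'$ can be any nonzero vector if $F$ is archimedean. It can be the newform if $F$ is non-archimedean and $\psi$ is unramified.

By the Euler factorization of the global integral and the unramified computation, it follows that the completed $L$-function of any two cuspidal automorphic representations of general linear groups is a single global Rankin–Selberg integral of smooth factorizable data.

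The method also applies to two other families. For these we take $F$ of characteristic zero.

**Asai.** Let $E/F$ be a quadratic extension and $\pi$ an irreducible generic representation of $\mathrm{GL}_n(E)$. Take its Whittaker model for an additive character trivial on $F$. Flicker's integral is
$$Z(s,W,\Phi)=\int_{N_n\backslash G_n}W(g)\Phi(e_ng)|\det g|^s\,dg.$$
Call $\pi$ *$\chi$-distinguished* if $\mathrm{Hom}_{G_n}(\pi,\chi\circ\det)\ne0$.

**Exterior square.** Let $\pi$ be an irreducible generic representation of $G_{2n}$. Put $\iota(Y,g)=\begin{pmatrix}1&Y\\&1\end{pmatrix}\begin{pmatrix}g&\\&g\end{pmatrix}$. The Jacquet–Shalika integral is
$$Z(s,W,\Phi)=\int_{N_n\backslash G_n}\int_{\mathfrak b_n\backslash M_n(F)}W(\sigma\iota(Y,g))\,\psi(-\operatorname{tr}Y)\,\Phi(e_ng)|\det g|^s\,dY\,dg.$$
Here $\mathfrak b_n$ consists of the upper triangular matrices, and $\sigma$ is the permutation $i\mapsto2i-1$, $n+i\mapsto2i$. Call $\pi$ *$\chi$-distinguished* if it has a nonzero functional transforming under $\iota(Y,g)$ by $\psi(\operatorname{tr}Y)\chi(\det g)$.

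**Theorem 3.** In either family, let $L(s)$ be the corresponding $L$-factor.

1. If $F$ is archimedean, then $L(s)=Z(s,W,\Phi)$ for some $W,\Phi$.
2. If $F$ is non-archimedean, the same holds provided $\pi$ is $\chi$-distinguished for at most one unramified $\chi$. Without this proviso, two integrals suffice.

Part 1 improves the finite sums of Jo and Yadav [JY] to one term. Its proof uses analytic results from [BP] and from the preprints [JLST, JY]. Lin and She [LS] had obtained a single explicit Asai integral for cohomological principal series. For earlier non-archimedean cases see [AKMSS, Jo, MY].

These are existence theorems. We do not give closed formulas for the vectors, and we do not claim that the archimedean vectors are $K$-finite.

### Method

Our argument in §3 resembles the idea of [Gr]: project a vector onto a character of a compact group containing unipotent elements, and move the averaging operator across the zeta integral. In [Gr] the eigenspace is a line supplied by type theory.

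Here we need only that the characters be nontrivial. This forces all cross terms to vanish when test vectors are added slot by slot (§3). Moving averages across the integral also proves Theorem 2 (§4). The archimedean case of Theorem 1 needs a separate analytic argument (§5).

## 2. Results used

The group acts by right translation, with $(g\Phi)(x)=\Phi(xg)$. Then
$$\Psi(s,gW,gW',g\Phi)=|\det g|^{-s}\Psi(s,W,W',\Phi).\tag{2.1}$$
The integrals $Z$ satisfy the same identity, where $G_n$ acts through $\iota(0,g)$ in the exterior square case. For $m<n$, the integral $\Psi$ is $G_m^0$-invariant.

**(R1)** For non-archimedean $F$, put $X=q^{-s}$, where $q$ is the residue cardinality. The integrals $\Psi$ span $L\cdot\mathbb C[X^{\pm1}]$, and $L^{-1}\in1+X\mathbb C[X]$ [JPSS, Theorem 2.7]. The non-archimedean factors in Theorem 3 are defined by the same property.

Now let $F$ be archimedean, and write $t=\operatorname{Im}s$. Estimates "in strips" hold as $|t|\to\infty$, uniformly in each vertical strip of finite width. An archimedean factor $L$ has no zeros, has finitely many poles in each strip, and decays exponentially in strips.

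Let $\mathcal L$ be Jacquet's space of meromorphic functions $f$ such that $f/L$ is entire and $f$ is rapidly decreasing in strips. It is a Fréchet space. Its seminorms are the suprema of $|pf|$ over a closed strip, where $p$ is a polynomial with $pL$ holomorphic on that strip.

**(R2)** The integrals $\Psi$ lie in $\mathcal L$ and depend continuously on $(W,W')$. They therefore extend to the completed projective tensor product $\mathcal W\widehat\otimes\mathcal W'$. If $m<n$, then $L=\Psi(\cdot,v)$ for some $v$ in this space. If $m=n$, then $L$ is a finite sum of functions $\Psi(\cdot,v_i,\Phi_i)$ [J1, Theorems 2.1, 2.3, 2.6].

**(R3)** Consider a smooth function on the mirabolic subgroup that is left equivariant for the Whittaker character and compactly supported modulo the unitriangular subgroup. It is the restriction of a Whittaker function of any given irreducible generic representation [J2, Proposition 5; Ke].

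**(R4)** An irreducible Casselman–Wallach representation is algebraically irreducible under the Schwartz algebra of the group [Wa, §11.8; BK].

**(R5)** In a smooth Fréchet representation of a Lie group, every vector is a finite sum of vectors $\int\varphi(g)\,gv\,dg$ with $\varphi\in C_c^\infty$ [DM].

For $n=1$, Theorems 1 and 3 are Tate's theory. We assume $n\ge2$.

## 3. Non-archimedean fields

### 3.1. Absorbing a sum into one term

Let $H=\mathrm{SL}_n(F)$ and $U=\{1+bE_{12}:b\in F\}$. For a representation $V$ and a subgroup $D$, let $V(D)$ be the span of the vectors $(g-1)v$ with $g\in D$.

**Lemma 3.1.** The group $H$ is generated by $U$ and any open subgroup.

*Proof.* The generated group contains $1+cE_{21}$ for some $c\ne0$. The product
$$(1-c^{-1}E_{12})(1+cE_{21})(1-c^{-1}E_{12})$$
is a Weyl element conjugating $U$ to its opposite. So the group contains the upper left $\mathrm{SL}_2(F)$. Conjugating small elements by the diagonal torus of this $\mathrm{SL}_2(F)$ gives all $1+bE_{1j}$ and $1+bE_{j1}$ with $j\ne1$. These generate $H$. ∎

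**Proposition 3.2.** Let $r\in\{2,3\}$, and let $V_1,\dots,V_r$ be smooth representations of $H$. Let $B:V_1\times\dots\times V_r\to A$ be an $H$-invariant multilinear map to a complex vector space. Let $J$ be the span of $B(V_1(H),\dots,V_r(H))$. For all $v_i\in V_i$ and $\alpha\in J$, there are $v_i'\in V_i$ with
$$B(v_1',\dots,v_r')=B(v_1,\dots,v_r)+\alpha.$$

*Proof.* **Step 1: $J$ is spanned by values on $V_1(U)\times\dots\times V_r(U)$.** Fix the vectors in all slots except the $i$-th. Let $K\subset H$ be an open subgroup fixing them. The resulting linear map $V_i\to A$ is $K$-invariant.

By Lemma 3.1, any $g\in H$ is a product $g_1\cdots g_l$ with $g_j\in K\cup U$. Then
$$(g-1)x=\sum_j(g_j-1)g_{j+1}\cdots g_l\,x.$$
The map kills the terms with $g_j\in K$, and the other terms lie in $V_i(U)$. So a vector of $V_i(H)$ can be replaced by one of $V_i(U)$ without changing the value. Do this in each slot in turn.

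**Step 2: projection onto characters.** Given $w_i\in V_i(U)$, choose a compact open subgroup $C\subset U$ so large that the $C$-average of every $w_i$ is zero. Each $w_i$ is then the finite sum of its projections onto nontrivial characters of $C$. On eigenvectors, $B$ vanishes unless the product of the characters is trivial.

Thus $\alpha$ is a finite sum of values $B(w_1,\dots,w_r)$ of the following kind: some compact open $C\subset U$ acts on $w_i$ by a character $\chi_i$, with
$$\chi_i\ne1\ \text{ for all }i,\qquad\chi_1\cdots\chi_r=1.\tag{3.1}$$
By induction on the number of terms, we may assume that $\alpha$ is one such value.

**Step 3: adding the vectors.** Let $a=\operatorname{diag}(z,z^{-1},1,\dots,1)$, with $|z|$ so small that $aCa^{-1}$ fixes every $v_i$. Put $v_i'=v_i+aw_i$, and expand $B(v_1',\dots,v_r')$.

The two unmixed terms are $B(v_1,\dots,v_r)$ and $\alpha$. In a mixed term, the vectors $aw_i$ occur for $i$ in a nonempty proper subset $S$. The group $aCa^{-1}\cong C$ acts on the corresponding tensor by $\prod_{i\in S}\chi_i$. Since $|S|$ is $1$ or $r-1$, this character is nontrivial by (3.1). So the mixed term vanishes. ∎

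We also need the identity
$$\mathcal S(H)=\Big\{\Phi:\Phi(0)=0,\ \int\Phi=0\Big\}.\tag{3.2}$$
Indeed, $H$ is transitive on $F^n\setminus\{0\}$, so the $H$-invariant distributions are spanned by Haar measure and $\delta_0$. In particular, $G_n^0$ acts trivially on the two-dimensional space $\mathcal S/\mathcal S(H)$.

### 3.2. Restriction to $G_m^0$

Let $d$ be the number of unramified characters $\chi$ with $\pi'\otimes(\chi\circ\det)\cong\pi'$. Comparing central characters shows that they form a cyclic group of order dividing $m$. Let $\mathcal W'_j\subset\mathcal W'$ consist of the functions supported where $\operatorname{val}\det g\equiv j\pmod d$.

**Lemma 3.3.** We have $\mathcal W'=\bigoplus_{j\bmod d}\mathcal W'_j$. The summands are irreducible and pairwise non-isomorphic representations of $G_m^0$. Moreover, $L(s,\pi\times\pi')$ is a finite sum of integrals $\Psi$ in which every $W'$ lies in $\mathcal W'_0$.

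*Proof.* By uniqueness of the Whittaker model, multiplication by each of the $d$ characters $\chi\circ\det$ preserves $\mathcal W'$. This gives the decomposition. The summands are nonzero because $G_m$ permutes them transitively.

The centre and $G_m^0$ generate a normal subgroup with finite cyclic quotient. Hence $\pi'|_{G_m^0}$ is semisimple. The quotient acts on $\operatorname{End}_{G_m^0}(\pi')$ by conjugation, with eigenspaces $\operatorname{Hom}_{G_m}(\pi',\pi'\otimes(\chi\circ\det))$. So this algebra has dimension $d$, which proves the assertion about the summands.

Finally, write $L$ as a finite sum of integrals, by (R1). In each integral, the coefficient of $X^k$ comes from the set $\operatorname{val}\det g=k$. Replacing $W'$ by its component in $\mathcal W'_0$ therefore retains exactly the terms with $d\mid k$. This operation fixes $L$, because invariance under the $d$ twists gives $L\in\mathbb C[[X^d]]$. ∎

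### 3.3. Proof of Theorem 1 for non-archimedean $F$

Apply Proposition 3.2 to $B=\Psi/L$ on $\mathcal W\times\mathcal W'\times\mathcal S$. The subspace $\mathcal W(H)$ is $G_n$-stable, and it is nonzero by genericity. Thus $\mathcal W(H)=\mathcal W$, and likewise for $\mathcal W'$. Therefore $J$ is the span of $B(\mathcal W,\mathcal W',\mathcal S(H))$.

By Lemma 3.3, we can write $1=\sum_iB(W_i,W_i',\Phi_i)$ with $W_i'\in\mathcal W_0'$. By (2.1) and (3.2), the restriction of $B$ to such triples factors, modulo $J$, through
$$(\mathcal W\otimes\mathcal W_0')_{G_n^0}\otimes\mathcal S/\mathcal S(H),$$
where the subscript denotes coinvariants.

The decomposition in Lemma 3.3, applied to $\pi$, shows that $\mathcal W$ is multiplicity free under $G_n^0$. Since $\mathcal W_0'$ is irreducible and admissible, the coinvariant space has dimension at most one. Choose a pure tensor $W\otimes W'$ spanning it, and write $W_i\otimes W_i'=c_i\,W\otimes W'$ there. Then
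$$B\Big(W,W',\sum_ic_i\Phi_i\Big)\equiv1\pmod J.$$
Proposition 3.2 absorbs the difference and produces a triple with $B=1$. ∎

### 3.4. Proof of Theorem 3(2)

Let $V$ be the Whittaker model, $R=\mathbb C[X^{\pm1}]$ and $B=Z/L$. Let $J$ be the span of $B(V,\mathcal S(H))$. It is an ideal of $R$, by (2.1).

Since $H$ is perfect, the augmentation ideal of $\mathbb C[H]$ equals its square. Also $B(v,(g-1)\Phi)=B((g^{-1}-1)v,\Phi)$ for $g\in H$. Hence $J$ is spanned by $B(V(H),\mathcal S(H))$. By Proposition 3.2, it suffices to represent $1$ modulo $J$.

By (3.2), there are $G_n^0$-invariant linear maps $\beta_0,\beta_1:V\to R/J$ with
$$B(v,\Phi)\equiv\Phi(0)\,\beta_0(v)+\Big(\int\Phi\Big)\beta_1(v).$$
By (R1), $1\in\beta_0(V)+\beta_1(V)$. So two integrals suffice.

The group $G_n$ acts on $V/(\ker\beta_0\cap\ker\beta_1)$ through $G_n/G_n^0$, and its centre acts by scalars. This quotient is therefore a direct sum of unramified characters, and each of them distinguishes $\pi$. In the exterior square case, this last assertion uses the identity $Z(s,\iota(Y,1)W,\Phi)=\psi(\operatorname{tr}Y)Z(s,W,\Phi)$.

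Suppose at most one character occurs. By (2.1), $X$ then acts by a scalar on each $\beta_i(V)$. Eigenspaces of $X$ in $R/J$ have dimension at most one. We can thus choose $v$ such that $\beta_i(v)$ spans $\beta_i(V)$ for both $i$. Choosing $\Phi(0)$ and $\int\Phi$ suitably gives $B(v,\Phi)\equiv1$. ∎

## 4. Proof of Theorem 2

**Non-archimedean $F$.** If $W'$ vanishes on $G_m^0$, the coefficient of $X^0$ in $\Psi(s,W,W')$ is zero. The integral then cannot equal $L$.

Otherwise $W'$ has a nonzero component in $\mathcal W_0'$. By Lemma 3.3, the span of its $G_m^0$-translates contains $\mathcal W_0'$. The same lemma then gives finitely many $W_i\in\mathcal W$ and $g_i\in G_m^0$ with
$$L=\sum_i\Psi(s,W_i,g_iW')=\Psi\Big(s,\sum_ig_i^{-1}W_i,\;W'\Big).$$

**Archimedean $F$.** Here $G_m=G_m^0\times\mathbb R_{>0}$. So the condition on $W'$ means $W'\ne0$, which is clearly necessary. Also $\pi'$ remains irreducible on $G_m^0$. By (R4), the map $f\mapsto fW'$ is a continuous surjection of Fréchet spaces $\mathcal S(G_m^0)\to\mathcal W'$.

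Take $v$ as in (R2). By Grothendieck's description of the projective tensor product,
$$v=\sum_i\lambda_i\,W_i\otimes W_i',\qquad\sum_i|\lambda_i|<\infty,\quad W_i\to0,\quad W_i'\to0.$$
Null sequences lift through surjections of Fréchet spaces. Hence $W_i'=f_iW'$ with $f_i\to0$.

Put $f_i^\vee(g)=f_i(g^{-1})$. Since $\pi$ has moderate growth, the sequence $f_i^\vee W_i$ is bounded. So $W=\sum_i\lambda_if_i^\vee W_i$ converges in $\mathcal W$. Invariance and continuity give
$$\Psi(s,W,W')=\sum_i\lambda_i\Psi(s,W_i,f_iW')=L(s,\pi\times\pi').\qquad∎$$

## 5. Archimedean fields

Put $\kappa=[F:\mathbb R]$. Let $P\subset G_n$ be the stabilizer of $e_n$, and let $K$ be the standard maximal compact subgroup. Let $\Omega=e_nK$ be the unit sphere. Give $K$ and $\Omega$ their invariant probability measures.

### 5.1. A criterion

Let $V$ be a smooth Fréchet representation of $G_n$ on which each scalar $\rho>0$ acts by $\rho^c$. For $s$ in a right half-plane, let $I(s,\cdot)$ be a continuous linear form on $V$ such that
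$$I(s,pv)=|\det p|^{1-s}I(s,v)\qquad(p\in P).\tag{5.1}$$
For $\xi=e_nk\in\Omega$, put $F_v(s,\xi)=I(s,kv)$. This is well defined by (5.1). Set
$$\Phi^\natural(s,\xi)=\int_0^\infty\Phi(\rho\xi)\rho^{\kappa ns+c}\,\frac{d\rho}\rho,\qquad Z(s,v,\Phi)=\int_\Omega F_v(s,\xi)\Phi^\natural(s,\xi)\,d\xi.\tag{5.2}$$

Assume that every $Z(\cdot,v,\Phi)$ extends to an element of $\mathcal L$, and put $B_s=Z(s,\cdot,\cdot)/L(s)$. By the closed graph theorem, $Z:V\times\mathcal S\to\mathcal L$ is separately continuous. It is therefore jointly continuous.

**Proposition 5.1.** Let $V'\subset V$ be a closed subspace with the following properties.

- **(a)** For every $s\in\mathbb C$, the form $B_s$ is nonzero on $V'\times\mathcal S$.
- **(b)** For some $s$, it has rank at least two on $V'\times\mathcal S$.
- **(c)** There is a nonempty open interval $\mathcal J$ such that, for each $\beta\in C_c^\infty(\mathcal J)$, some $v\in V'$ satisfies $I(s,v)=\int\beta(r)e^{sr}\,dr$.

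Then $L(s)=Z(s,v,\Phi)$ for some $v\in V'$ and $\Phi\in\mathcal S$.

The plan is to choose $v$ so that $I(s,v)$ decays much more slowly than $L(s)$, and then to obtain $\Phi$ by division. We need four lemmas.

**Lemma 5.2.** The map $v\mapsto I(\cdot,v)$ is a continuous map $V\to\mathcal L$.

*Proof.* First let $v=\int_K\varphi(k)\,kv_1\,dk$ with $\varphi$ smooth. Averaging $\varphi$ on the left over $P\cap K$ does not change $I(s,v)$, so we may regard $\varphi$ as a function on $\Omega$.

Fix $\alpha\in C_c^\infty(\mathbb R_{>0})$ with $\int\alpha(\rho)\,d\rho/\rho=1$. For $z\in\mathbb C$, put $\Phi_z(\rho\xi)=\alpha(\rho)\rho^{-\kappa nz-c}\varphi(\xi)$. Then
$$Z(s,v_1,\Phi_z)=I(s,v)\int_0^\infty\alpha(\rho)\rho^{\kappa n(s-z)}\,\frac{d\rho}\rho.$$
The last factor is entire and equals $1$ at $s=z$. As $z$ is arbitrary, $I(\cdot,v)/L$ extends to an entire function, and $I(z,v)=Z(z,v_1,\Phi_z)$.

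Each Schwartz seminorm of $\Phi_z$ grows polynomially in $\operatorname{Im}z$ in strips. Joint continuity of $Z$ therefore gives $I(s,v)=O(|t|^A)$, where the exponent $A$ depends only on the strip. By (R5), both conclusions hold for every $v\in V$.

Differentiating (5.1) along $\operatorname{diag}(e^r,1,\dots,1)$ shows that the space of functions $I(\cdot,v)$ is stable under multiplication by $s$. Since $A$ is independent of $v$, these functions are rapidly decreasing in strips. The closed graph theorem gives continuity. ∎

It follows that $\xi\mapsto F_v(\cdot,\xi)$ is a smooth map $\Omega\to\mathcal L$. In particular,
$$F_v(s,\xi)=I(s,v)+O(|\xi-e_n|)\quad\text{in strips, uniformly in }\xi.\tag{5.3}$$

**Lemma 5.3.**

1. If $\varphi:\mathbb C\to C^\infty(\Omega)$ is entire and rapidly decreasing in strips in every $C^j$ norm, then $\varphi=\Phi^\natural$ for some $\Phi\in\mathcal S$.
2. If $a$ is entire and rapidly decreasing in strips, and $\Phi\in\mathcal S$, then $a\Phi^\natural=(\Phi')^\natural$ for some $\Phi'\in\mathcal S$.

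*Proof.* Apply Mellin inversion in $\rho$ and shift the contour. The inverse transform and all its derivatives decay faster than any power at both $0$ and $\infty$. This proves the first part. For the second, convolve $\Phi$ over $\mathbb R_{>0}$ with the inverse transform of $a$. ∎

The next lemma is a variant of [J1, Proposition 12.1].

**Lemma 5.4.** Suppose $D\subset\mathbb C$ has finitely many points in each strip. Prescribe a finite jet at each point of $D$. Then some entire function $a$ has these jets and is $O(e^{-t^2/2})$ in strips.

*Proof.* Enumerate $D$ as $s_1,s_2,\dots$. We construct $a=\sum_ja_j$ inductively, with
$$a_j(s)=p_j(s)\exp\big((s-s_j)^2+R_j(s-s_j)\big),\qquad R_j\in\mathbb R.$$
Choose the polynomial $p_j$ so that $a_j$ leaves the jets at $s_1,\dots,s_{j-1}$ unchanged and corrects the jet at $s_j$. Its degree can be bounded independently of $R_j$, with coefficients polynomial in $R_j$.

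When $|\operatorname{Re}s_j|\ge1$, take $R_j$ of large absolute value and with the sign of $\operatorname{Re}s_j$. We can then arrange that
$$|a_j(s)|\le2^{-j}e^{-t^2/2}\qquad\text{for }|\operatorname{Re}s|\le|\operatorname{Re}s_j|-1.$$
In a given strip this applies to all but finitely many $j$. Each remaining term is also $O(e^{-t^2/2})$. ∎

Choose $r_0$ and $\delta>0$ with $(r_0-\delta,r_0+\delta)\subset\mathcal J$. Fix $\chi\in C_c^\infty(-\delta,\delta)$ with $\chi(0)=1$ and
$$\theta(s):=\frac1{2\pi}\int\chi(r)e^{sr}\,dr=O\big(e^{-|t|^{4/5}}\big)\quad\text{in strips}.$$
Any Gevrey bump function of order $9/8$ has this decay. Fourier inversion gives
$$\int_{\mathbb R}\theta(s-iy)\,dy=1\qquad(s\in\mathbb C).\tag{5.4}$$

**Lemma 5.5.** Assume (c), and let $f_1,f_2,f_3\in\mathcal L$. There is $v_0\in V'$ such that, in strips,
$$|I(s,v_0)|\gg e^{-|t|^{1/2}}\qquad\text{and}\qquad f_i(s)=o(|I(s,v_0)|).$$

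*Proof.* We use a lacunary product, as in [DM]. Choose $\lambda_1\ge4$ and $\lambda_{j+1}\ge4\lambda_j$ such that
$$|f_i(s)|\le(1+|t|)^{-j-1}\qquad\text{for }|\operatorname{Re}s|\le j,\ |t|\ge\lambda_j.$$
Put $M(y)=\prod_{j\ge1}(1+|y|/\lambda_j)^{-1}$. This function is rapidly decreasing, and it has the following properties.

- $M(y)\ge e^{-|y|^{1/2}}$, because $\log(1+z)\le z^{1/2}$ for $z\ge0$.
- $M(y)\ge e^{-2}(1+|y|)^{-j}$ for $\lambda_j\le|y|\le\lambda_{j+1}$. Hence $f_i(s)=o(M(t))$ in strips.
- $M(t-u)/M(t)\le1/M(u)\le e^{|u|^{1/2}}$, by comparing factors.
- $M(t-u)/M(t)\to1$ as $|t|\to\infty$ for fixed $u$, because the logarithmic derivative of $M$ tends to $0$.

Define
$$h(s)=\int_{\mathbb R}\theta(s-iy)M(y)\,dy=\int\chi(r)\check M(r)e^{sr}\,dr,$$
where $\check M(r)=\frac1{2\pi}\int M(y)e^{-iyr}\,dy$ is smooth. Substitute $y=t-u$. By (5.4) and dominated convergence, $h(s)/M(t)\to1$ in strips. By (c), there is $v_0\in V'$ with $I(s,v_0)=e^{r_0s}h(s)$. This vector has the required properties. ∎

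*Proof of Proposition 5.1.*

**Step 1: choice of $v$.** By (b), there are $v_2,v_3\in V'$ and $\Phi_2,\Phi_3\in\mathcal S$ such that the entire function $\det\big(B_s(v_i,\Phi_j)\big)_{i,j\in\{2,3\}}$ is not identically zero. Its zero set $E$ is countable. By (a) and Baire's theorem, there is $v_1\in V'$ with $B_s(v_1,\cdot)\ne0$ for all $s\in E$.

Apply Lemma 5.5 to $f_i=I(\cdot,v_i)$, and consider
$$v=v_0+c_1v_1+c_2v_2+c_3v_3.$$
For each $s\in E$, the condition $B_s(v,\cdot)=0$ confines $(c_1,c_2,c_3)$ to a proper affine subspace. For $s\notin E$, the equations $B_s(v,\Phi_2)=B_s(v,\Phi_3)=0$ determine $(c_2,c_3)$ as a holomorphic function of $(s,c_1)$.

The triples for which $B_s(v,\cdot)=0$ for some $s$ thus lie in countably many hyperplanes together with a holomorphic image of a complex surface. This set has measure zero in $\mathbb C^3$. Choose a triple outside it. Then
$$B_s(v,\cdot)\ne0\ \text{ for all }s\in\mathbb C,\qquad|I(s,v)|\gg e^{-|t|^{1/2}}\ \text{ in strips}.\tag{5.5}$$

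**Step 2: a holomorphic approximate identity.** Choose a continuous family $(\eta_y)_{y\in\mathbb R}$ of nonnegative smooth functions on $\Omega$ with integral $1$. We take $\eta_y$ supported within distance $e^{-|y|^{3/4}}$ of $e_n$, with $\|\eta_y\|_{C^j}\ll e^{A_j|y|^{3/4}}$. Rescaled bump functions have these properties. Put
$$\varphi(s)=\int_{\mathbb R}\theta(s-iy)\,\eta_y\,dy,\qquad f(s)=\int_\Omega F_v(s,\xi)\varphi(s,\xi)\,d\xi.$$

We have $\big||y|^{3/4}-|t|^{3/4}\big|\le|t-y|^{3/4}$ and $3/4<4/5$. So $\varphi$ is entire, and
$$\|\varphi(s)\|_{C^j}\ll e^{A_j|t|^{3/4}}\quad\text{in strips}.\tag{5.6}$$
The same inequalities, with (5.3) and (5.4), give
$$f(s)=I(s,v)+O\big(e^{-|t|^{3/4}}\big).$$
By (5.5), $|f(s)|\gg e^{-|t|^{1/2}}$ in strips. Hence the zero set $D$ of the entire function $f/L$ has finitely many points in each strip.

**Step 3: division.** By (5.5) and Baire's theorem, there is $\Phi_1\in\mathcal S$ with $B_s(v,\Phi_1)\ne0$ for all $s\in D$. Lemma 5.4 gives an entire function $a$, which is $O(e^{-t^2/2})$ in strips, such that $1-a(s)B_s(v,\Phi_1)$ vanishes at each point of $D$ to at least the order of $f/L$. Therefore
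$$b(s)=\frac{L(s)-a(s)Z(s,v,\Phi_1)}{f(s)}$$
is entire.

The numerator decays exponentially in strips, and $|f|\gg e^{-|t|^{1/2}}$. So $b$ also decays exponentially. By (5.6), $b\varphi$ is rapidly decreasing in strips in every $C^j$ norm.

Lemma 5.3 now gives $\Phi\in\mathcal S$ with $\Phi^\natural=a\Phi_1^\natural+b\varphi$. By (5.2),
$$Z(s,v,\Phi)=a(s)Z(s,v,\Phi_1)+b(s)f(s)=L(s).\qquad∎$$

### 5.2. Proof of Theorem 1 for archimedean $F$, and of Theorem 3(1)

For Theorem 1, take $V=\mathcal W\widehat\otimes\mathcal W'$ and $Z=\Psi$. For Theorem 3, let $V$ be the Whittaker model of $\pi$.

In each case, define $I(s,\cdot)$ by deleting $\Phi$ from the zeta integral, replacing $N_n\backslash G_n$ by $N_n\backslash P$, and replacing $s$ by $s-1$. The standard majorizations of Whittaker functions that prove convergence of the zeta integrals show that $I(s,\cdot)$ converges absolutely and is continuous in a right half-plane. The Iwasawa decomposition gives (5.1) and (5.2), with a suitable normalization of the measure on $N_n\backslash P$.

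**The integrals lie in $\mathcal L$.** For Theorem 1 this is (R2).

For Theorem 3, the quotient $Z/L$ is entire and of finite order in strips, and $Z$ satisfies the local functional equation. See [BP, §3.5] and [JLST, Theorem 2.2]. By differentiating (2.1), the span of the integrals is stable under multiplication by $s$. Absolute convergence therefore gives rapid decrease on vertical lines far to the right. The functional equation and Stirling's formula give rapid decrease on lines far to the left. The Phragmén–Lindelöf principle, applied after clearing the poles by a polynomial, gives $Z\in\mathcal L$.

**Nonvanishing and rank on $V\times\mathcal S$.** In all three cases, $L$ is a finite sum of functions $Z(\cdot,v,\Phi)$, by (R2) and [JY, Theorems 1.1 and 1.2]. So $B_s\ne0$ for every $s$.

Suppose $B_s$ has rank one. By (2.1), the tempered distributions $B_s(v,\cdot)$ span a $G_n$-stable line. The perfect group $\mathrm{SL}_n(F)$ acts trivially on this line. That group is transitive on $F^n\setminus\{0\}$ and has no nonconstant invariant polynomials on $F^n$ or its dual. Its invariant distributions are therefore spanned by $\delta_0$ and Lebesgue measure. Comparing homogeneities gives $\kappa ns+c\in\{0,\kappa n\}$. So $B_s$ has rank at least two for all other $s$.

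For Theorem 3, this proves (a) and (b) with $V'=V$.

**Choice of $V'$ for Theorem 1.** Fix $s$ such that $B_s$ has rank at least two, and write $T(W,W')=B_s(W\otimes W',\cdot)$. Pure tensors span a dense subspace. So there are linearly independent values $T(W_1,W_1')$ and $T(W_2,W_2')$.

We claim that some map $T(\cdot,W')$ or $T(W,\cdot)$ has rank at least two. If not, then $T(W_1,W_2')$ and $T(W_2,W_1')$ are multiples of both independent values, so both vanish. But then $T(\cdot,W_1'+W_2')$ takes both independent values, a contradiction.

The integral is symmetric in $(\pi,\psi)$ and $(\pi',\psi^{-1})$. So we may assume that $T(\cdot,W')$ has rank at least two. By (2.1) this property survives translation of $W'$, so we may also assume $W'(1)\ne0$. Put
$$V'=\mathcal W\otimes\mathbb CW'.$$
This is a closed subspace consisting of pure tensors, and it satisfies (b).

For any $s$, the set of $W''\in\mathcal W'$ with $B_s(\mathcal W\otimes W'',\mathcal S)=0$ is a closed, proper, $G_n$-stable subspace. It is zero by irreducibility. This proves (a).

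**Condition (c).** In all three cases, $V'$ is now identified with the Whittaker model of $\pi$. The form $I(s,W)$ depends only on the restriction of $W$ to the mirabolic subgroup of the group of $\pi$. It integrates this restriction over a locally closed orbit, against a smooth density that is nonzero at the base point.

By (R3), we can choose $W_*$ whose restriction is a small bump near that point, with $I(\cdot,W_*)\ne0$. Push the integrand forward under $r=\log|\det p|$, where $p\in P$ is the variable of integration. This gives
$$I(s,W_*)=\int e^{sr}\,d\mu(r)$$
for a nonzero compactly supported measure $\mu$. By Lemma 5.2, its Fourier transform is rapidly decreasing. Hence $\mu=\beta_*(r)\,dr$ with $\beta_*$ smooth.

Let $\mathcal J$ be an open interval on which $\beta_*$ does not vanish, and let $\beta\in C_c^\infty(\mathcal J)$. The coordinate $r$ extends to the mirabolic subgroup of the group of $\pi$ as a constant multiple of $\log|\det|$. Multiply the restriction of $W_*$ by $(\beta/\beta_*)(r)$. By (R3), the product is the restriction of a Whittaker function $W$, and
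$$I(s,W)=\int\beta(r)e^{sr}\,dr.$$
This proves (c).

Proposition 5.1 now gives Theorem 3(1) and completes the proof of Theorem 1. ∎
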